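\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{enumerate}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\im}{Im}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\newtheorem*{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title{Nielsen equivalence in polycyclic groups and stably free modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of M. J. Dunwoody, any two generating $n$-tuples of a finite soluble group are Nielsen equivalent once $n$ exceeds the minimal number of generators. We show that this does not extend to polycyclic groups: for every $d \ge 2$, a $d$-generator polycyclic group can have arbitrarily many classes of generating $(d+1)$-tuples, even up to automorphism. For a family of crystallographic groups we determine all the classes, in terms of stably free modules and Whitehead torsion over the point group.
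\end{abstract}

\maketitle

\section*{Introduction}

Two generating $n$-tuples of a group $G$ are said to be \textit{Nielsen equivalent} if the corresponding epimorphisms $F_n \to G$ differ by an automorphism of the free group $F_n$. They lie in the same \textit{$T$-system} if they become Nielsen equivalent after applying an automorphism of $G$. We write $\nu_n(G)$ for the number of Nielsen classes and $d(G)$ for the minimal number of generators. This paper concerns the problem of deciding when $\nu_n(G)=1$ for $n > d(G)$.

Dunwoody \cite{Du70} showed that this always holds if $G$ is finite and soluble. Evans \cite{Ev93} proved the same for finitely generated nilpotent groups, and showed that a polycyclic group has $\nu_n(G)=1$ once $n$ is large enough in terms of $G$. Abelian-by-cyclic groups were studied by Guyot \cite{Gu18}.

In the other direction, call a generating $n$-tuple \textit{irreducible} if it is not Nielsen equivalent to a tuple with a trivial entry or, equivalently, if the kernel of $F_n \to G$ contains no primitive element. Answering a question of Waldhausen, Noskov \cite{No81} found irreducible tuples with $n > d(G)$. Many more, including metabelian examples, were constructed by Evans \cite{Ev93,Ev12}. The soluble examples of which we are aware come from modules over group rings of infinite groups and are not polycyclic. This leaves the following, which to our knowledge has remained open.

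\begin{problem}
Does Dunwoody's theorem hold for polycyclic groups?
\end{problem}

The finite quotients of a polycyclic group are soluble, and so none of them can detect a counterexample. Our main aim is to show that the answer is nevertheless negative.

\begin{mainthm} \label{thm:A}
For all $d, k \ge 2$, there is a torsion-free polycyclic group $G$ with $d(G)=d$ which has an irreducible generating $(d+1)$-tuple and at least $k$ $T$-systems of generating $(d+1)$-tuples.
\end{mainthm}

The examples are the Bieberbach groups $F_d/[R,R]$ for which $F_d/R$ is a generalised quaternion group $Q_{4m}$. The smallest of these to have an irreducible triple is a two-generator group of Hirsch length $25$.

More generally, let $H$ be a finite soluble group and let $d > d(H)$. By Dunwoody's theorem, the group $\Phi_d(H) = F_d/[R,R]$ does not depend on the choice of presentation $H = F_d/R$. Recall that a $\Z H$ module $P$ is \textit{stably free of rank $r$} if $P \oplus \Z H^s \cong \Z H^{r+s}$ for some $s$, and that an automorphism $\alpha$ of such a module has a torsion $\tau(\alpha)$ in the Whitehead group $\Wh(H) = K_1(\Z H)/\pm H$.

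\begin{mainthm} \label{thm:B}
Suppose $H$ is a finite soluble group and $d \ge d(H)+2$. Then the Nielsen classes of generating $(d+1)$-tuples of $\Phi_d(H)$ are in one-to-one correspondence with
\[ \coprod_P \ \Wh(H)/\tau(\Aut(P)), \]
where $P$ runs over the isomorphism classes of stably free $\Z H$ modules of rank one.
\end{mainthm}

If $H$ is abelian, this set is $SK_1(\Z H)$. It follows that Dunwoody's theorem fails even for metabelian polycyclic groups.

We say that $\Z H$ has \textit{stably free cancellation} (SFC) if all stably free $\Z H$ modules are free, and that $K_1(\Z H)$ is \textit{represented by units} if $\Z H^\times \to K_1(\Z H)$ is onto. These two conditions turn out to govern all extensions of $H$ with nilpotent kernel.

\begin{mainthm} \label{thm:C}
For a finite soluble group $H$, the following are equivalent.
\begin{enumerate}[\normalfont(i)]
\item $\Z H$ has SFC and $K_1(\Z H)$ is represented by units.
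\item If $G$ is finitely generated and has a nilpotent normal subgroup with quotient $H$, then $\nu_n(G)=1$ whenever $n > d(G)$ and $n \ge d(H)+3$.
\end{enumerate}
\end{mainthm}

In Section \ref{section:examples}, we work out what this gives for particular groups $H$ and state two questions about the cases which our methods do not reach.

We finish the introduction with a word on the origin of the invariants. The use of stably free modules to detect irreducible tuples in groups of the form $F/[R,R]$ is due to Noskov and Evans \cite{No81,Ev93,Ev12}, and the use of Whitehead torsion to distinguish Nielsen classes is due to Lustig and Moriah \cite{LM93}. The realisation of elementary matrices by Nielsen transformations of a redundant tuple appears in the work of Grunewald and Lubotzky \cite{GL09}. What we add is that, over a finite group, every rank one stably free module occurs for each $d \ge 2$, and that the two invariants together are complete in the range of Theorem \ref{thm:B}. The counterexamples then come from Swan's results on quaternion groups \cite{Sw83}.

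\section{Preliminaries} \label{section:preliminaries}

From now on, $H$ will denote a finite group, $\Lambda = \Z H$ and $I \subseteq \Lambda$ will be the augmentation ideal. Modules are finitely generated left modules, maps are written on the left, and $e_1, \dots, e_n$ is the standard basis of $\Lambda^n$. A \textit{functional} is a homomorphism to $\Lambda$.

We will use the following stability theorems, which can be found in \cite[Chapters III--V]{Ba68} and \cite{Va69}. Since $\Lambda \cong \Lambda^{\mathrm{op}}$, part (ii) holds equally for left ideals.

\begin{thm}[Bass, Vaserstein] \label{thm:stability}
\mbox{}
\begin{enumerate}[\normalfont(i)]
\item If $S$ is a finite ring and $aS+bS=S$, then $a+bt$ is a unit for some $t \in S$.
\item If $k \ge 2$ and $a_1\Lambda + \dots + a_k \Lambda + b \Lambda = \Lambda$, then there are $t_i \in \Lambda$ such that $\sum_i (a_i+bt_i)\Lambda = \Lambda$.
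\item Stably free $\Lambda$ modules of rank at least two are free.
\item The map $\GL_2(\Lambda) \to K_1(\Lambda)$ is onto, and the kernel of $\GL_3(\Lambda) \to K_1(\Lambda)$ is generated by elementary matrices.
\end{enumerate}
\end{thm}

In rank one, we have the following from \cite[Theorems I and A10]{Sw83}.

\begin{thm}[Swan] \label{thm:swan}
\mbox{}
\begin{enumerate}[\normalfont(i)]
\item For $m \ge 2$, the ring $\Z Q_{4m}$ has SFC if and only if $m \le 5$.
\item Let $\Lambda \to \Gamma$ be a map of $\Z$-orders which is onto after tensoring with $\Q$. Then every stably free $\Gamma$ module of rank one has the form $\Gamma \otimes_\Lambda P$ for a stably free $\Lambda$ module $P$ of rank one.
\end{enumerate}
\end{thm}

We next translate generating tuples into maps of modules. Let $G$ be a finitely generated group with an abelian normal subgroup $A$ such that $G/A = H$, and write $\bar g \in H$ for the image of $g \in G$. Let $M = \Lambda \otimes_{\Z G} I_G$, where $I_G$ is the augmentation ideal of $G$, and let $\delta(g) = 1 \otimes (g-1)$. Then $\delta(gg') = \delta(g) + \bar g \delta(g')$ and there is a standard exact sequence
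\[ 0 \longrightarrow A \xrightarrow{\ \delta\ } M \xrightarrow{\ \partial\ } I \longrightarrow 0, \qquad \partial \delta(g) = \bar g - 1 \]
(see, for example, \cite{Gr76}). In particular, for each $h \in H$, the map $\delta$ is a bijection from the elements of $G$ lying over $h$ to $\partial^{-1}(h-1)$.

For tuples $g \in G^n$ and $x \in H^n$, define
\[ \theta_g : \Lambda^n \to M, \quad e_i \mapsto \delta(g_i) \qquad \text{and} \qquad \partial_x : \Lambda^n \to I, \quad e_i \mapsto x_i - 1, \]
and let $N_x = \ker \partial_x$. Suppose that $x$ generates $H$, so that $\partial_x$ is onto. Let $R$ be the kernel of the corresponding map $F_n \to H$, and put $\Phi(x) = F_n/[R,R]$. For $G = \Phi(x)$ and $A = R/[R,R]$, the sequence above is
\[ 0 \longrightarrow N_x \longrightarrow \Lambda^n \xrightarrow{\ \partial_x\ } I \longrightarrow 0 \]
and $\delta$ is given by Fox derivatives. Since $\Q H$ is semisimple, this shows that
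\[ \tag{$*$} \Q \otimes N_x \cong \Q \oplus \Q H^{n-1}. \]

\begin{lem} \label{lem:dictionary}
Let $x$ be a generating $n$-tuple of $H$. Then $g \mapsto \theta_g$ is a bijection from the tuples $g \in G^n$ lying over $x$ to the homomorphisms $\theta : \Lambda^n \to M$ with $\partial \theta = \partial_x$. Moreover $g$ generates $G$ if and only if $\theta_g$ is onto.
\end{lem}

\begin{proof}
The first part follows by applying the bijection $\delta$ to each entry. If $w \in F_n$ has vector of Fox derivatives $\rho \in \Lambda^n$, then $\delta(w(g)) = \theta_g(\rho)$. Hence $\delta(\langle g \rangle \cap A) = \theta_g(N_x)$. Since $x$ generates $H$ and $\partial_x$ is onto, both conditions in the second part are equivalent to $\theta_g(N_x) = \delta(A)$.
\end{proof}

Now suppose that $x = (y,1,\dots,1)$ has length $n$, where $y$ is a generating $r$-tuple of $H$ and $r<n$, so that $N_x = N_y \oplus \Lambda^{n-r}$. Let $\E = \E(y,n)$ be the subgroup of $\Aut(\Lambda^n)$ generated by the following maps, in which $j > r$ and all other basis vectors are fixed:
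\begin{enumerate}[(E1)]
\item $e_i \mapsto e_i + \lambda e_j$ for $i \ne j$ and $\lambda \in \Lambda$,
\item $e_j \mapsto e_j + \rho$ for $\rho \in N_y$,
\item $e_j \mapsto \pm h e_j$ for $h \in H$.
\end{enumerate}
Every $\varepsilon \in \E$ has $\partial_x \varepsilon = \partial_x$ and $\tau(\varepsilon)=0$. Taking products of these generators shows that $\E$ contains:
\begin{enumerate}[(E1)]
\setcounter{enumi}{3}
\item $v \mapsto v + \varphi(v)e_j$, for $j>r$ and any functional $\varphi$ with $\varphi(e_j)=0$,
\item the map which fixes $e_1, \dots, e_{n-1}$ and sends $e_n$ to $v$, for any $v \in N_x$ with last coordinate $1$.
\end{enumerate}

\begin{lem} \label{lem:moves}
\mbox{}
\begin{enumerate}[\normalfont(i)]
\item If $g, g' \in G^n$ are Nielsen equivalent, then $\theta_{g'} = \theta_g \alpha$ for some $\alpha \in \Aut(\Lambda^n)$ with $\tau(\alpha)=0$.
\item If $g$ lies over $(y,1,\dots,1)$ and $\varepsilon \in \E$, then $\theta_g \varepsilon = \theta_{g'}$ for a tuple $g'$ which is Nielsen equivalent to $g$.
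\end{enumerate}
\end{lem}

\begin{proof}
Nielsen equivalence is generated by permutations and the moves $g_i \mapsto g_ig_j$ and $g_i \mapsto g_i^{-1}$. Part (i) follows since $\delta(g_ig_j) = \delta(g_i) + \bar g_i \delta(g_j)$ and $\delta(g_i^{-1}) = -\bar g_i^{-1}\delta(g_i)$.

In (ii), the tuple $g'$ again lies over $(y,1,\dots,1)$ and so it is enough to treat generators of $\E$. Note that $g_j \in A$ for $j>r$. We obtain (E3) by replacing $g_j$ with $w g_j^{\pm 1} w^{-1}$, where $w$ is a word in $g_1, \dots, g_r$ lying over $h$. We obtain (E2) by replacing $g_j$ with $w(g_1,\dots,g_r) g_j$, where $w$ is a relator for $y$ whose vector of Fox derivatives is $\rho$. Replacing $g_i$ with $g_jg_i$ gives (E1) for $\lambda=1$, and the general case is a product of conjugates of this by maps of type (E3).
\end{proof}

\section{Proof of Theorem A} \label{section:proof-A}

Let $x$ be a generating $d$-tuple of $H$, where $d \ge 2$, and let $G = \Phi(x)$. If $g$ is a generating $(d+1)$-tuple of $G$, then $\theta_g : \Lambda^{d+1} \to \Lambda^d$ is onto and so
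\[ P(g) = \ker \theta_g \]
is stably free of rank one. By Lemma \ref{lem:moves}, its isomorphism class depends only on the Nielsen class of $g$. If $g = (f,1)$, then $\theta_f$ is a surjective endomorphism of $\Lambda^d$ and so is injective, which gives $P(g) \cong \Lambda$. Hence $g$ is irreducible whenever $P(g)$ is not free.

Every stably free module of rank one is the kernel of some surjection $\Lambda^{d+1} \to \Lambda^d$. In order to apply Lemma \ref{lem:dictionary}, we need a surjection which commutes with the maps to $I$.

\begin{prop} \label{prop:realisation}
Every stably free $\Lambda$ module $P$ of rank one is isomorphic to $P(g)$ for a generating tuple $g$ of $\Phi(x)$ lying over $(x,1)$.
\end{prop}

\begin{proof}
By $(*)$, some $\rho \in N_x$ generates a free submodule of rank one. Then $\Q H \rho$ is a free summand of $\Q H^d$, and clearing denominators gives a functional $\varphi$ on $\Lambda^d$ such that $\varphi(\rho) = m$ is a positive integer.

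By Theorem \ref{thm:stability} (iii), we have $P \oplus \Lambda \cong \Lambda^2$. So $P \cong \Lambda^2/\Lambda(a,b)$ for some $a,b$ with $a\Lambda + b\Lambda = \Lambda$. A change of basis replaces $a$ by $a+bt$ for any given $t$. By Theorem \ref{thm:stability} (i) applied to $\Lambda/m\Lambda$, we may therefore assume that $a\Lambda + m\Lambda = \Lambda$. The right ideal $a\Lambda + bm\Lambda$ contains both $a\Lambda$ and $m(a\Lambda+b\Lambda) = m\Lambda$, and so is equal to $\Lambda$. Choose $s,t \in \Lambda$ with
\[ bms + at = 1-b. \]

Now consider the vector $w = (0,a,b) \in \Lambda^d \oplus \Lambda \oplus \Lambda$ and the group $\E = \E(x,d+2)$. The map $e_{d+2} \mapsto e_{d+2} + \rho$ sends $w$ to $(b\rho,a,b)$. The map (E4), with $j = d+2$ and the functional $(v_1,v_2,v_3) \mapsto \varphi(v_1)s + v_2t$, sends this to $(b\rho,a,1)$. By (E5), it follows that there exists $\varepsilon \in \E$ with $\varepsilon(e_{d+2}) = w$. This induces an isomorphism
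\[ \Lambda^{d+1} = \Lambda^{d+2}/\Lambda e_{d+2} \longrightarrow \Lambda^{d+2}/\Lambda w \cong \Lambda^d \oplus P. \]
Let $\theta$ be its composite with the projection to $\Lambda^d$. Then $\theta$ is onto and has kernel isomorphic to $P$. Since $\varepsilon$ preserves $\partial_{(x,1,1)}$, we have $\partial_x \theta = \partial_{(x,1)}$. Hence $\theta = \theta_g$ for a generating tuple $g$ over $(x,1)$, by Lemma \ref{lem:dictionary}.
\end{proof}

Let $s(H)$ denote the number of isomorphism classes of stably free $\Lambda$ modules of rank one.

\begin{prop} \label{prop:T-systems}
The group $\Phi(x)$ has at least $s(H)/|\Aut(H)|$ $T$-systems of generating $(d+1)$-tuples.
\end{prop}

\begin{proof}
The subgroup $A \cong N_x$ is free abelian of finite index and, by $(*)$, $H$ acts faithfully on it. It follows that $A$ is the set of elements with finitely many conjugates, and so is characteristic. An automorphism $\sigma$ of $\Phi(x)$ therefore induces an automorphism $\bar\sigma$ of $H$ and a $\bar\sigma$-semilinear automorphism of $M$. Hence $P(\sigma g)$ is obtained by applying $\bar\sigma$ to the coordinates of $P(g) \subseteq \Lambda^{d+1}$, and its isomorphism class depends only on $\bar\sigma$ and the class of $P(g)$. So each $T$-system gives rise to at most $|\Aut(H)|$ modules, and the result follows from Proposition \ref{prop:realisation}.
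\end{proof}

It remains to see that $s(H)$ can be much larger than $|\Aut(H)|$. This is a well-known application of the mass formula, in the manner of \cite{Vi76,Sw83}.

\begin{lem} \label{lem:mass}
If $p = 2e+1$ is an odd prime, then $s(Q_{4p}) \ge p^{3(e-1)/2}/(8\pi^2)^e$.
\end{lem}

\begin{proof}
The algebra $\Q Q_{4p}$ has a simple factor $D$ which is a totally definite quaternion algebra over $K = \Q(\zeta_p + \zeta_p^{-1})$. This field has degree $e$ and discriminant $d_K = p^{e-1}$. Let $\Gamma \subseteq D$ be a maximal order containing the image of $\Z Q_{4p}$.

The mass of a left ideal class of $\Gamma$ is $[\Gamma'^\times : \mathcal{O}_K^\times]^{-1} \le 1$, where $\Gamma'$ is the right order of a representative. By Eichler's mass formula, the total mass is
\[ \frac{2\zeta_K(2)}{(2\pi)^{2e}}\, d_K^{3/2}\, h_K \prod_{\mathfrak{p}} (N\mathfrak{p}-1), \]
where $h_K$ is the class number and $\mathfrak{p}$ runs over the finite primes which ramify in $D$. The stable isomorphism classes of ideals are indexed by the narrow class group of $K$, which has order at most $2^e h_K$, and they all have the same mass \cite{Vi76,SV19}. Hence $\Gamma$ has at least $d_K^{3/2}/(8\pi^2)^e$ stably free modules of rank one. They are all extended from stably free $\Z Q_{4p}$ modules of rank one, by Theorem \ref{thm:swan} (ii).
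\end{proof}

We now take $H = Q_{4p}$ and let $x$ be any generating $d$-tuple. The group $G = \Phi(x)$ is polycyclic, since $H$ is finite soluble and $N_x$ is finitely generated abelian. It is torsion-free, as is every group of the form $F/[R,R]$ \cite{Hi55}, and it has $d(G)=d$ since it maps onto $\Z^d$.

As $H$ has two generators, we have $|\Aut(H)| \le 16p^2$. So $s(H)/|\Aut(H)| \to \infty$ as $p \to \infty$, by Lemma \ref{lem:mass}. For large $p$, it follows from Proposition \ref{prop:T-systems} that $G$ has at least $k$ $T$-systems, and from Proposition \ref{prop:realisation} that $G$ has an irreducible generating $(d+1)$-tuple. This completes the proof of Theorem \ref{thm:A}.

\begin{remark}
The mass formula is not needed to produce a single counterexample. By Theorem \ref{thm:swan} (i) and Proposition \ref{prop:realisation}, the group $\Phi(x)$ has an irreducible triple for any generating pair $x$ of $Q_{24}$. By $(*)$, it has Hirsch length $25$.
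\end{remark}

\section{Whitehead torsion and representation by units} \label{section:torsion}

In this section, we prove Theorems \ref{thm:B} and \ref{thm:C}. The main step is to identify the group $\E$ when there are three trivial entries.

\begin{prop} \label{prop:tame}
Let $y$ be a generating $r$-tuple of $H$, let $z = (y,1,1,1)$ and let $n = r+3$. If $\alpha \in \Aut(\Lambda^n)$ satisfies $\partial_z \alpha = \partial_z$ and $\tau(\alpha)=0$, then $\alpha \in \E(y,n)$.
\end{prop}

\begin{proof}
Let $\pi : \Lambda^n \to \Lambda^r$ be the projection and let $\theta = \pi\alpha$. Then $\theta$ is onto and $\partial_y \theta = \partial_z$. We are free to replace $\alpha$ by $\alpha\varepsilon$, and so $\theta$ by $\theta\varepsilon$, for $\varepsilon \in \E$. We begin by arranging that $\theta(e_i)=e_i$ for all $i \le r$.

Fix $i \le r$ and suppose that $\theta(e_j)=e_j$ for $j<i$. Then $\theta$ has a section which fixes $e_1, \dots, e_{i-1}$, and $\ker\theta$ is free of rank three by Theorem \ref{thm:stability} (iii). So there is a vector $v = (v_1, \dots, v_n) \in \ker\theta \subseteq N_z$ and a functional $\varphi$ on $\Lambda^n$ such that $\varphi(v)=1$ and $\varphi(e_j)=0$ for $j<i$. Let $\psi$ be the functional which vanishes on $e_{r+1}, e_{r+2}$ and agrees with $\varphi$ on the other basis vectors. Then
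\[ v_{r+1}\Lambda + v_{r+2}\Lambda + \psi(v)\Lambda = \Lambda. \]
By Theorem \ref{thm:stability} (ii), there are $t_1, t_2 \in \Lambda$ such that the map
\[ u \mapsto u + \psi(u)t_1 e_{r+1} + \psi(u)t_2 e_{r+2}, \]
which lies in $\E$ by (E4), sends $v$ to a vector whose coordinates in positions $r+1$ and $r+2$ generate $\Lambda$ as a right ideal. Using (E4) again, we can add right multiples of these two coordinates to the last coordinate so as to make it $1$. The inverse of a map (E5) then takes the resulting vector to $e_n$.

This gives $\varepsilon \in \E$ which fixes $e_1, \dots, e_{i-1}$ and has $\varepsilon(v)=e_n$. After replacing $\theta$ by $\theta\varepsilon^{-1}$, we may therefore assume that $\theta(e_n)=0$. Then there exists $u \in \Lambda^n$ with last coordinate $0$ such that $\theta(u) = e_i - \theta(e_i)$. The right hand side lies in $N_y$, and so $u \in N_z$. Precomposing $\theta$ with $e_n \mapsto e_n+u$, and then with $e_i \mapsto e_i + e_n$, gives $\theta(e_i)=e_i$ and does not change $\theta(e_j)$ for $j<i$. This completes the induction.

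For $j>r$, we have $\theta(e_j) \in N_y$. Precomposing with the maps $e_j \mapsto e_j - \theta(e_j)$ of type (E2) now gives $\pi\alpha = \pi$. Hence $\alpha$ restricts to an automorphism $\beta$ of $\ker\pi = \Lambda^3$, and $\alpha(e_i) = e_i + u_i$ with $u_i \in \Lambda^3$ for $i \le r$. Precomposing with the maps $e_i \mapsto e_i - \beta^{-1}(u_i)$ gives $\alpha = 1 \oplus \beta$.

Finally $\tau(\beta)=0$ and so, using (E3), we may assume that $\beta$ is trivial in $K_1(\Lambda)$. By Theorem \ref{thm:stability} (iv), $1 \oplus \beta$ is then a product of maps of type (E1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Choose a generating $(d-2)$-tuple $y$ of $H$ and let $x = (y,1,1)$, $z = (x,1)$ and $n = d+1$, so that $\Phi_d(H) = \Phi(x)$. For each isomorphism class of stably free modules of rank one, use Proposition \ref{prop:realisation} to choose a surjection $\theta_P : \Lambda^n \to \Lambda^d$ with $\partial_x\theta_P = \partial_z$ whose kernel $P$ lies in that class.

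Let $g$ be a generating $n$-tuple with $P(g) \cong P$. Since $\theta_g$ and $\theta_P$ split, we have $\theta_g = \theta_P \alpha$ for some $\alpha \in \Aut(\Lambda^n)$. The other possible choices are the $\gamma\alpha$ with $\theta_P\gamma = \theta_P$. Such a $\gamma$ preserves $P$ and induces the identity on the quotient, so that $\tau(\gamma) = \tau(\gamma|_P)$, and every automorphism of $P$ occurs as some $\gamma|_P$. Hence
\[ \tau(g) = [\tau(\alpha)] \in \Wh(H)/\tau(\Aut(P)) \]
is well-defined. By Lemma \ref{lem:moves} (i), the pair $(P,\tau(g))$ depends only on the Nielsen class of $g$.

If $\beta \in \Aut(\Lambda^3)$, then $1 \oplus \beta$ preserves $\partial_z$. So $\theta_P(1 \oplus \beta)$ comes from a generating tuple, by Lemma \ref{lem:dictionary}. Since $\tau(\beta)$ is arbitrary by Theorem \ref{thm:stability} (iv), every pair is realised.

Now suppose that $g$ and $g'$ give the same pair. By Dunwoody's theorem for $H$, we may assume that they both lie over $z$. By the above, we can write $\theta_g = \theta_P\alpha_1$ and $\theta_{g'} = \theta_P\alpha_2$ with $\tau(\alpha_1) = \tau(\alpha_2)$. Then $\alpha = \alpha_1^{-1}\alpha_2$ has $\tau(\alpha)=0$ and $\theta_{g'} = \theta_g\alpha$, and
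\[ \partial_z\alpha = \partial_x\theta_g\alpha = \partial_x\theta_{g'} = \partial_z. \]
Hence $\alpha \in \E(y,n)$ by Proposition \ref{prop:tame}, and $g$ is Nielsen equivalent to $g'$ by Lemmas \ref{lem:dictionary} and \ref{lem:moves} (ii).
\end{proof}

To deduce Theorem \ref{thm:C}, we will lift generating $(d+1)$-tuples from a quotient of $\Phi_d(H)$ to $\Phi_d(H)$ itself. This rests on the following matrix form of the stable range condition, of which we include a proof for convenience.

\begin{lem} \label{lem:lifting}
Let $n>m$, let $f : \Lambda^n \to \Lambda^m$ be a homomorphism and let $L \subseteq \Lambda^m$ be a submodule with $\im f + L = \Lambda^m$. Then $f + \mu$ is onto for some $\mu : \Lambda^n \to L$.
\end{lem}

\begin{proof}
We use induction on $m$, and may assume that $m \ge 1$. Let $c : \Lambda^m \to \Lambda$ be the last coordinate. There exists $\ell \in L$ such that $cf(e_1), \dots, cf(e_n), c(\ell)$ generate $\Lambda$ as a left ideal. By Theorem \ref{thm:stability} (ii), we can add multiples of $\ell$ to the $f(e_i)$ so that $cf$ becomes onto. This proves the case $m=1$.

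If $m \ge 2$, choose $v$ with $cf(v)=1$. Then $\Lambda^n = \ker(cf) \oplus \Lambda v$, and $\ker(cf)$ is free of rank $n-1$ by Theorem \ref{thm:stability} (iii). Apply the inductive hypothesis to the map
\[ \ker(cf) \longrightarrow \Lambda^m/\Lambda f(v) \cong \Lambda^{m-1} \]
induced by $f$ and to the image of $L$. Lift the resulting correction to a map $\mu : \ker(cf) \to L$, and set $\mu(v)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
By Theorem \ref{thm:stability} (iii), and since $\pm H \subseteq \Lambda^\times$, condition (i) says precisely that the set in Theorem \ref{thm:B} has one element. Taking $G = \Phi_d(H)$ with $d = d(H)+2$ then shows that (ii) implies (i).

Conversely, assume (i) and let $G$ and $n$ be as in (ii), with nilpotent normal subgroup $A$. Fix a generating $(n-1)$-tuple $f$ of $G$, lying over $x$. We will show that every generating $n$-tuple $g$ is Nielsen equivalent to $(f,1)$.

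Suppose first that $A$ is abelian, so that $f$ defines an epimorphism $\Phi(x) \to G$. Since $\theta_f$ is onto, there exists $\theta : \Lambda^n \to \Lambda^{n-1}$ with $\theta_f\theta = \theta_g$. Since $\theta_g$ is onto, we have $\im\theta + \ker\theta_f = \Lambda^{n-1}$, and so we can take $\theta$ to be onto by Lemma \ref{lem:lifting}. Now $\partial_x\theta = \partial\theta_g = \partial_{\bar g}$. By Lemma \ref{lem:dictionary}, $\theta$ therefore comes from a generating $n$-tuple of $\Phi(x)$, and this tuple maps to $g$. The claim follows since $\nu_n(\Phi(x))=1$ by Theorem \ref{thm:B}.

In general, applying this to $G/[A,A]$ shows that $g$ is Nielsen equivalent to
\[ (f_1c_1, \dots, f_{n-1}c_{n-1}, c_n) \]
for some $c_i \in [A,A]$. As $A$ is nilpotent, a subgroup of $G$ which maps onto $G/[A,A]$ is equal to $G$. So the first $n-1$ entries of any tuple of this form generate $G$, and the last entry can be changed at will. For each $i<n$ in turn, change the last entry to $c_i^{-1}$ and use it to remove $c_i$. Changing it to $1$ at the end gives $(f,1)$.
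\end{proof}

\section{Groups with a single Nielsen class} \label{section:examples}

We now look at which groups $H$ satisfy the conditions of Theorem \ref{thm:C}. The two halves of condition (i) play different roles, as the following shows.

\begin{prop} \label{prop:SFC}
Let $H$ be a finite soluble group and let $d \ge d(H)+2$. Then $\Phi_d(H)$ has a single $T$-system of generating $(d+1)$-tuples if and only if $\Z H$ has SFC. In this case, $\nu_{d+1}(\Phi_d(H))$ is the index of the image of $\Z H^\times$ in $K_1(\Z H)$.
\end{prop}

\begin{proof}
If SFC fails, then Proposition \ref{prop:realisation} gives an irreducible tuple. This cannot lie in the $T$-system of a tuple with a trivial entry.

Suppose that $\Z H$ has SFC. The formula for $\nu_{d+1}$ is then a case of Theorem \ref{thm:B}. In the notation of its proof, take $\theta_\Lambda$ to be the projection onto the first $d$ coordinates. Each $\beta \in \Aut(\Lambda^2)$ gives a generating $d$-tuple $f$ over $x$ with $\theta_f = 1 \oplus \beta$, and $\tau((f,1)) = [\tau(\beta)]$. By Theorem \ref{thm:stability} (iv), these tuples $(f,1)$ represent every Nielsen class. Each $f$ defines a surjective endomorphism of $\Phi(x)$, which is an automorphism since polycyclic groups are Hopfian. Hence they all lie in the same $T$-system.
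\end{proof}

By a theorem of Nicholson \cite[Theorem C]{Ni21}, $\Z H$ has SFC whenever the quaternions appear at most once among the simple factors of $\R H$. So Proposition \ref{prop:SFC} gives a single $T$-system for all soluble groups of this kind.

For $H = Q_8, Q_{12}, Q_{16}, Q_{20}$, the group $K_1(\Z H)$ is represented by units \cite{MOV83} (see \cite[Section 3]{Ni21}). Combining this with Theorem \ref{thm:swan} (i), we get that $Q_{4m}$ satisfies the conditions of Theorem \ref{thm:C} if and only if $m \le 5$.

If $H$ is abelian, then $\Z H$ has SFC and $K_1(\Z H) = \Z H^\times \oplus SK_1(\Z H)$. Hence
\[ \nu_{d+1}(\Phi_d(H)) = |SK_1(\Z H)| \]
for $d \ge d(H)+2$. For example, $SK_1(\Z[C_3^3]) \cong C_3^3$ by \cite{ADOS87}. So $\Phi_5(C_3^3)$ is a five-generator metabelian polycyclic group with exactly $27$ Nielsen classes of generating $6$-tuples.

\begin{remark}
Since this group has a single $T$-system of $6$-tuples, each of these classes contains a tuple of the form $(f,1)$. So two generating tuples of minimal size in a polycyclic group can remain inequivalent after a trivial entry is added to each.
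\end{remark}

The invariants $P(g)$ and $\tau(g)$ are defined for every $\Phi(x)$, but our proof that they are complete needs three trivial entries. In particular, we have not settled the following.

\begin{question}
Does Theorem \ref{thm:C} remain true without the condition $n \ge d(H)+3$?
\end{question}

The case $n=3$ seems the most delicate, since it leads to $2 \times 2$ matrices over orders and these lie outside the range of Theorem \ref{thm:stability} (iv). By Theorem \ref{thm:A}, the number of classes in this case is unbounded.

\begin{question}
Is $\nu_3(G)$ finite for every two-generator polycyclic group $G$?
\end{question}

\end{document}
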